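\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\qmf}{\mathfrak{q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}

\title{On a short converse for product broadcast channels and the looseness of the UV outer bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geng, Gohari, Nair and Yu determined the capacity regions of reversely semi-deterministic and reversely more capable product broadcast channels, and showed that the UV outer bound is not tight. We give a simpler proof of these results and of their outer bound for arbitrary product channels. Every constraint of the converse is obtained by adding some of the same four relations, which come from one telescoping identity. The sum capacity of their example then follows from a three-line estimate, with no min-max theorem, factorization of Marton's bound, or optimization over distributions. The argument applies unchanged to any number of components.
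\end{abstract}

\section{Introduction}

A sender $X$ is connected to two receivers by a discrete memoryless broadcast channel $\qmf(y,z|x)$. It has a message $M_1$ for receiver $Y$, a message $M_2$ for receiver $Z$, and a message $M_0$ for both. At which rates $(R_0,R_1,R_2)$ can these be delivered reliably?

The question goes back to Cover~\cite{cov72}, and \cite{elk11} surveys the classical results. The usual way to answer it for a given channel is to match Marton's inner bound~\cite{mar79} with the UV outer bound of Nair and El Gamal~\cite{nae07}, or with its common message version~\cite{nai11}. Geng, Gohari, Nair and Yu~\cite{ggny14} showed that this cannot always succeed. They proved that Marton's bound is the capacity region for two classes of product channels, and found a channel in one of these classes whose sum capacity is $\frac83$ while the UV bound allows $\frac{44}{15}$.

Their paper contains two converse arguments. For the example, they pass to a weighted form of Marton's sum rate by a min-max theorem, prove that it factorizes, and evaluate it by symmetrization and the computation of a concave envelope. For the capacity regions, they derive an outer bound in two stages. The components are first separated at the block level, with different chains of inequalities for different constraints, and each component is then single-letterized. Gohari and Nair~\cite[Theorem~8]{gn22} later obtained this bound as a special case of a bound with two auxiliary receivers, which was recently applied to sums of channels in~\cite{gln26}. For general channels, Marton's bound has now been shown to be suboptimal~\cite{hll26}, and a characterization of capacity with unbounded auxiliary alphabets is given in~\cite{ss26}.

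In this paper we replace both arguments of~\cite{ggny14} by one short one. We put all uses of all components in a single list, and turn receiver $Z$ into receiver $Y$ one symbol at a time. The error made in single-letterizing a conditional entropy is the same for every intermediate receiver. We may therefore invoke the independence of the messages at whichever of these receivers we like, and the errors cancel. The components never have to be separated.

\subsection{Preliminaries}

All alphabets are finite and logarithms are to base two. In a code of length $n$, the messages $M_l$, $l=0,1,2$, are independent and uniform on $[1:2^{nR_l}]$, and the input sequence is a function of them. Receiver $Y$ estimates $(M_0,M_1)$ and receiver $Z$ estimates $(M_0,M_2)$. A nonnegative triple is achievable if the error probability tends to zero along some sequence of codes, and the closure of the set of such triples is the capacity region. The {\em sum capacity} is the largest $R_1+R_2$ in this region with $R_0=0$.

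We use one coding theorem, for achievability only.

{\em Inner bound}: (Marton~\cite{mar79}; see \cite{gep80} and \cite[Chapter~8]{elk11} for the common message) If $(U,V,W)\to X\to(Y,Z)$ is a Markov chain, then the capacity region contains every nonnegative triple with
\begin{equation}\label{eq:marton}
\begin{aligned}
R_0&\le\min\{I(W;Y),I(W;Z)\},\\
R_0+R_1&\le I(U,W;Y),\\
R_0+R_2&\le I(V,W;Z),\\
R_0+R_1+R_2&\le\min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W).
\end{aligned}
\end{equation}

Of the next bound we need only the definition.

{\em Outer bound}: (UV bound~\cite{nae07}) This is the set of pairs $(R_1,R_2)$ such that, for some Markov chain $(U,V)\to X\to(Y,Z)$,
\begin{equation}\label{eq:uv}
\begin{aligned}
R_1&\le I(U;Y),&\qquad R_1+R_2&\le I(U;Y)+I(X;Z|U),\\
R_2&\le I(V;Z),&\qquad R_1+R_2&\le I(V;Z)+I(X;Y|V).
\end{aligned}
\end{equation}

\subsubsection{The classes of channels under study}

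\begin{definition}
The {\em product} $\qmf_1\times\dots\times\qmf_m$ has input $(X_1,\dots,X_m)$, outputs $(Y_1,\dots,Y_m)$ and $(Z_1,\dots,Z_m)$, and transition law $\prod_j\qmf_j(y_j,z_j|x_j)$.
\end{definition}

\begin{definition}
A channel is {\em semi-deterministic} if one of its outputs is a function of the input. A product $\qmf_1\times\qmf_2$ is {\em reversely semi-deterministic} if, with a suitable numbering of the components, $Y_1$ is a function of $X_1$ and $Z_2$ is a function of $X_2$.
\end{definition}

\begin{definition}
Receiver $Y$ is {\em more capable} than receiver $Z$ if $I(X;Y)\ge I(X;Z)$ for every $p(x)$. A product $\qmf_1\times\qmf_2$ is {\em reversely more capable} if, with a suitable numbering of the components, $Z_1$ is more capable than $Y_1$ and $Y_2$ is more capable than $Z_2$.
\end{definition}

\subsection{Organization and relation to earlier proofs}

Section~\ref{sec:uv} proves the basic converse (Claim~\ref{cl:main}) and deduces that the UV bound is loose (Theorem~\ref{th:uv}, which contains \cite[Claim~3]{ggny14}). Section~\ref{sec:cap} deduces the outer bound for products (Claim~\ref{cl:outer}, which contains \cite[Claim~4]{ggny14}) and the two capacity regions (Theorems~\ref{th:sd} and~\ref{th:mc}, which are Theorems~2 and~3 there). A routine compactness argument is left to the Appendix. The further results of~\cite{ggny14} on the $\lambda$-sum-rate and on randomized time division are neither used nor reproved.

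Several ingredients are borrowed. Lemma~\ref{le:delta} is a form of the Csisz\'ar sum identity~\cite{csk78}, with the telescoping proof found, for instance, in~\cite{kra11}. The auxiliary variables in the converse, the substitutions in Marton's bound, and the point exhibited in the UV region follow~\cite{ggny14}. The intermediate receivers are auxiliary receivers in the sense of~\cite{gn22}. Our contribution is the derivation of the whole converse from the four relations \eqref{eq:a}--\eqref{eq:d}, and the evaluation of the example through~\eqref{eq:parity}.

\section{The UV outer bound can exceed the sum capacity}
\label{sec:uv}

We first prove a converse for a list of channels that are each used once. We then apply it to the example of~\cite{ggny14}.

\subsection{Definitions and the basic converse}

Let $\qmf_1,\dots,\qmf_N$ be broadcast channels. Given a Markov chain $(U_i,V_i,W_i)\to X_i\to(Y_i,Z_i)$ for each of them, write
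\begin{align*}
\mu&=\min\Big\{\sum_i I(W_i;Y_i),\ \sum_i I(W_i;Z_i)\Big\},\\
\alpha_i&=I(V_i;Z_i|W_i)+I(X_i;Y_i|V_i,W_i),\\
\beta_i&=I(U_i;Y_i|W_i)+I(X_i;Z_i|U_i,W_i),
\end{align*}
and consider the constraints
\begin{subequations}\label{eq:O}
\begin{align}
R_0&\le\mu,\label{eq:O0}\\
R_0+R_1&\le\mu+\sum_i I(U_i;Y_i|W_i),\label{eq:O1}\\
R_0+R_2&\le\mu+\sum_i I(V_i;Z_i|W_i),\label{eq:O2}\\
R_0+R_1+R_2&\le\mu+\sum_{i\le k}\alpha_i+\sum_{i>k}\beta_i,\qquad k=0,1,\dots,N.\label{eq:O3}
\end{align}
\end{subequations}

Now let $M_0,M_1,M_2$ be independent, and send a function $X^N$ of them once through $\qmf_1\times\dots\times\qmf_N$. Define
\[
J_k=(Y_1,\dots,Y_k,Z_{k+1},\dots,Z_N),\qquad T_i=(Y_1,\dots,Y_{i-1},Z_{i+1},\dots,Z_N).
\]
The $J_k$ are the intermediate receivers. They run from $J_0=Z^N$ to $J_N=Y^N$.

\begin{lemma}\label{le:delta}
For every random variable $G$ there is a number $\delta(G)\ge0$ such that, for all $k=0,\dots,N$,
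\[
H(J_k|G)=\sum_{i\le k}H(Y_i|G,T_i)+\sum_{i>k}H(Z_i|G,T_i)+\delta(G).
\]
Moreover, $\delta(M_0,X^N)=0$.
\end{lemma}

\begin{proof}
Up to the order of the entries, $J_{k-1}=(T_k,Z_k)$ and $J_k=(T_k,Y_k)$. Passing from $k-1$ to $k$ therefore changes the left side by $H(Y_k|G,T_k)-H(Z_k|G,T_k)$. The two sums together change by the same amount, so the difference $\delta(G)$ does not depend on $k$. At $k=N$ it equals
\[
\sum_i\big[H(Y_i|G,Y^{i-1})-H(Y_i|G,T_i)\big],
\]
which is nonnegative because $T_i$ contains $Y^{i-1}$. For $G=(M_0,X^N)$ both entropies in the bracket equal $H(Y_i|X_i)$.
\end{proof}

\begin{claim}\label{cl:main}
With $W_i=(M_0,T_i)$, $U_i=M_1$ and $V_i=M_2$, the constraints \eqref{eq:O} are satisfied by the triple
\[
r_0=\min\{I(M_0;Y^N),I(M_0;Z^N)\},\qquad r_1=I(M_1;Y^N|M_0),\qquad r_2=I(M_2;Z^N|M_0).
\]
\end{claim}

\begin{proof}
Since $T_i$ contains no output of the $i$th channel, $(U_i,V_i,W_i,X^N)\to X_i\to(Y_i,Z_i)$ is a Markov chain. Put $\delta_0=\delta(M_0)$, $\delta_1=\delta(M_0,M_1)$ and $\delta_2=\delta(M_0,M_2)$. Subtracting Lemma~\ref{le:delta} for $G=(M_0,F)$ from Lemma~\ref{le:delta} for $G=M_0$ gives, for any $F$,
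\begin{equation}\label{eq:F}
I(F;J_k|M_0)=\sum_{i\le k}I(F;Y_i|W_i)+\sum_{i>k}I(F;Z_i|W_i)+\delta_0-\delta(M_0,F).
\end{equation}
The two true receivers, $k=N$ and $k=0$, yield three relations:
\begin{align}
r_0&\le\mu-\delta_0,\label{eq:a}\\
r_1&=\sum_i I(U_i;Y_i|W_i)+\delta_0-\delta_1,\label{eq:b}\\
r_2&=\sum_i I(V_i;Z_i|W_i)+\delta_0-\delta_2.\label{eq:c}
\end{align}
Here \eqref{eq:a} is Lemma~\ref{le:delta} for $G=M_0$, combined with $H(Y^N)\le\sum_iH(Y_i)$ and $H(Z^N)\le\sum_iH(Z_i)$. The other two are instances of~\eqref{eq:F}.

The fourth relation comes from the receiver $J_k$. The messages are independent, so
\[
I(M_1;J_k|M_0)+I(M_2;J_k|M_0)\le I(M_1,M_2;J_k|M_0)\le I(X^N;J_k|M_0).
\]
Expand the two ends by \eqref{eq:F}, with $F=M_1,M_2,X^N$. The Markov chain gives $I(X^N;Y_i|W_i)-I(V_i;Y_i|W_i)=I(X_i;Y_i|V_i,W_i)$, and the same with $(U_i,Z_i)$ in place of $(V_i,Y_i)$. Hence
\begin{equation}\label{eq:d}
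\begin{aligned}
0\le{}&\sum_{i\le k}\big[I(X_i;Y_i|V_i,W_i)-I(U_i;Y_i|W_i)\big]\\
&+\sum_{i>k}\big[I(X_i;Z_i|U_i,W_i)-I(V_i;Z_i|W_i)\big]-\delta_0+\delta_1+\delta_2.
\end{aligned}
\end{equation}

It remains to add. As the $\delta$'s are nonnegative, \eqref{eq:a} gives \eqref{eq:O0}, \eqref{eq:a}+\eqref{eq:b} gives \eqref{eq:O1}, and \eqref{eq:a}+\eqref{eq:c} gives \eqref{eq:O2}. In the sum of all four relations the $\delta$'s cancel, and what is left is \eqref{eq:O3}.
\end{proof}

A code of length $n$ for a product of $m$ components uses $N=mn$ channels once each. We always list the $n$ uses of the first component, then those of the second, and so on. If the error probability tends to zero, Fano's inequality gives
\begin{equation}\label{eq:fano}
nR_l\le r_l+o(n),\qquad l=0,1,2.
\end{equation}

\subsection{A channel on which the UV outer bound is loose}

Fix $0<\theta\le\frac12$. Consider a channel whose input is a pair of bits $X=(A,B)$. One output is $A$. The other is $E=(S,L)$, where a random switch $S$, independent of the input, selects
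\[
L=\begin{cases}A&\text{with probability }1-2\theta,\\ B&\text{with probability }\theta,\\ A\oplus B&\text{with probability }\theta.\end{cases}
\]
Let $\qmf^\theta$ be the reversely semi-deterministic product of two copies, with $(Y_1,Z_1)=(A_1,E_1)$ and $(Y_2,Z_2)=(E_2,A_2)$.

For $\theta=\frac13$ this is the channel of \cite[Fig.~2]{ggny14}. To see this, read the inputs $1,2,3,4$ there as $00,01,10,11$. The pairs of noisy outputs $\{1,6\}$, $\{2,5\}$ and $\{3,4\}$ then report $A$, $B$ and $A\oplus B$ respectively.

\begin{theorem}\label{th:uv}
The sum capacity of $\qmf^\theta$ is $2+2\theta$, and Marton's bound attains it. The UV bound contains a pair with the strictly larger sum $2+4\theta-\frac{2\theta}{2-\theta}$. For $\theta=\frac13$ these two numbers are $\frac83$ and $\frac{44}{15}$.
\end{theorem}

\begin{proof}
{\em Converse.} Apply Claim~\ref{cl:main} with $M_0$ constant, $N=2n$ and $k=n$, and bound the minimum $\mu$ by the average of its two arguments. Then $r_1+r_2$ is at most a sum of $2n$ terms of the form
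\[
c=\tfrac12I(W;A)+\tfrac12I(W;E)+I(K;E|W)+H(A|K,W),
\]
where $W=W_i$, and $K$ is $V_i$ for $i\le n$ and $U_i$ for $i>n$. By \eqref{eq:fano} it suffices to show that $c\le1+\theta$.

Let $G$ be $W$ or $(K,W)$. The switch is independent of $(G,X)$, so $H(E|G)=H(S)+H(L|S,G)$ and
\[
H(L|S,G)=(1-2\theta)H(A|G)+\theta\big[H(B|G)+H(A\oplus B|G)\big].
\]
The bracket is at most $2$. It is at least $H(A|G)$, because $B$ and $A\oplus B$ determine $A$. Thus
\begin{equation}\label{eq:parity}
(1-\theta)H(A|G)\le H(L|S,G)\le(1-2\theta)H(A|G)+2\theta.
\end{equation}
Using first $H(A)\le1$ and $H(L|S)\le1$, and then \eqref{eq:parity}, we get
\begin{align*}
c&\le1+\tfrac12\big[H(L|S,W)-H(A|W)\big]+\big[H(A|K,W)-H(L|S,K,W)\big]\\
&\le1+\theta\big[1-H(A|W)\big]+\theta H(A|K,W)\\
&\le1+\theta.
\end{align*}

{\em Achievability.} From now on let the four input bits be independent and uniform. In each component $A$, $B$ and $A\oplus B$ are then pairwise independent, so
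\[
I(B;E)=\theta,\qquad I(X;E)=1,\qquad I(X;E|A)=2\theta.
\]
In \eqref{eq:marton}, take $W$ constant, $U=(A_1,B_2)$ and $V=(B_1,A_2)$. This gives $R_1=R_2=1+\theta$.

{\em The UV bound.} Let $t=\theta/(2-\theta)$. For $j=1,2$, let $K_j$ be the pair $X_j$ with probability $t$ and the single bit $B_j$ otherwise. These choices are made independently of everything else, and $K_j$ shows which one was made. Take $U=(A_1,K_2)$ and $V=(K_1,A_2)$. Then
\begin{align*}
I(V;Z)=I(U;Y)&=H(A_1)+I(K_2;E_2)=1+t+(1-t)\theta,\\
I(X;Y|V)=I(X;Z|U)&=I(X_1;E_1|A_1)+H(A_2|K_2)=2\theta+1-t.
\end{align*}
The choice of $t$ makes these two values equal, so $R_1=R_2=1+2\theta-t$ satisfies \eqref{eq:uv}. Since $t<\theta$, this rate exceeds $1+\theta$.
\end{proof}

\begin{remark}
For $\theta=\frac12$, a change of basis gives the component a simple description: one receiver sees the parity of two input bits, and the other sees one of the two bits, chosen at random, together with its index. The sum capacity of the product is then $3$, and the UV bound allows $\frac{10}{3}$.
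\end{remark}

\section{Capacity regions of product broadcast channels}
\label{sec:cap}

We now restore the common message. Averaging Claim~\ref{cl:main} over time gives a single-letter outer bound, which we then compare with Marton's bound.

\subsection{The single-letter outer bound}

\begin{claim}\label{cl:outer}
Let $\Oc$ be the set of nonnegative triples that satisfy \eqref{eq:O}, with $N=m$, for some distribution $\prod_{j=1}^m p_j(u_j,v_j,w_j,x_j)$. The capacity region of $\qmf_1\times\dots\times\qmf_m$ is contained in $\Oc$.
\end{claim}

\begin{proof}
Apply Claim~\ref{cl:main} to a code of length $n$, keeping the values $k=0,n,\dots,mn$. For the $j$th component, let $Q$ be uniform on its $n$ positions in the list and independent of everything else, and let $p_j$ be the law of $(M_1,M_2,(W_Q,Q),X_Q)$. Under $p_j$, each conditional mutual information in \eqref{eq:O} equals the average of its values at these $n$ positions. The terms $I(W;Y)$ and $I(W;Z)$ are at least the corresponding averages. No single term involves two components, so we may use the product of the $p_j$. Thus $\frac1n(r_0,r_1,r_2)\in\Oc$. Lowering a rate preserves \eqref{eq:O}, and $\Oc$ is closed (see the Appendix), so the claim follows from~\eqref{eq:fano}.
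\end{proof}

\begin{remark}
For $m=2$, constraint \eqref{eq:O3} reads
\begin{equation}\label{eq:two}
R_0+R_1+R_2\le\mu+\min\{\beta_1+\beta_2,\ \alpha_1+\beta_2,\ \alpha_1+\alpha_2\},
\end{equation}
and $\Oc$ is exactly the region of \cite[Claim~4]{ggny14}. The first and last entries of the minimum are of the UV type, and use the independence of the messages at a true receiver. The middle entry uses it at the receiver $(Y_1,Z_2)$. This is the constraint that the UV bound misses.
\end{remark}

\subsection{Classes for which the outer bound meets Marton's bound}

\begin{theorem}\label{th:sd}
Suppose that $Y_1$ is a function of $X_1$ and $Z_2$ is a function of $X_2$. The capacity region of $\qmf_1\times\qmf_2$ consists of the nonnegative triples that satisfy
\begin{align*}
R_0&\le\mu,\\
R_0+R_1&\le H(Y_1)+I(U_2,W_2;Y_2),\\
R_0+R_2&\le I(V_1,W_1;Z_1)+H(Z_2),\\
R_0+R_1+R_2&\le\mu+I(V_1;Z_1|W_1)+H(Y_1|V_1,W_1)+I(U_2;Y_2|W_2)+H(Z_2|U_2,W_2)
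\end{align*}
for some $p_1(v_1,w_1,x_1)p_2(u_2,w_2,x_2)$. It coincides with Marton's inner bound.
\end{theorem}

\begin{proof}
These inequalities are \eqref{eq:marton} with $W=(W_1,W_2)$, $U=(Y_1,U_2)$ and $V=(V_1,Z_2)$. For the converse we use Claim~\ref{cl:outer}. The first three inequalities follow from \eqref{eq:O0}--\eqref{eq:O2}, since $I(U_1,W_1;Y_1)\le H(Y_1)$ and $I(V_2,W_2;Z_2)\le H(Z_2)$. The right side of the fourth is $\mu+\alpha_1+\beta_2$.
\end{proof}

\begin{theorem}\label{th:mc}
Suppose that $Z_1$ is more capable than $Y_1$ and $Y_2$ is more capable than $Z_2$. The capacity region of $\qmf_1\times\qmf_2$ consists of the nonnegative triples that satisfy
\begin{align*}
R_0&\le\mu,\\
R_0+R_1&\le\mu+I(U_1;Y_1|W_1)+I(X_2;Y_2|W_2),\\
R_0+R_2&\le\mu+I(X_1;Z_1|W_1)+I(V_2;Z_2|W_2),\\
R_0+R_1+R_2&\le\mu+\min\{\beta_1,I(X_1;Z_1|W_1)\}+I(X_2;Y_2|W_2),\\
R_0+R_1+R_2&\le\mu+I(X_1;Z_1|W_1)+\min\{\alpha_2,I(X_2;Y_2|W_2)\}
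\end{align*}
for some $p_1(u_1,w_1,x_1)p_2(v_2,w_2,x_2)$. It coincides with Marton's inner bound.
\end{theorem}

\begin{proof}
The hypothesis, applied for each value of $(V_1,W_1)$, gives $I(X_1;Y_1|V_1,W_1)\le I(X_1;Z_1|V_1,W_1)$. With the analogous inequality for the second component, we obtain
\begin{equation}\label{eq:mc}
I(V_1;Z_1|W_1)\le\alpha_1\le I(X_1;Z_1|W_1),\qquad I(U_2;Y_2|W_2)\le\beta_2\le I(X_2;Y_2|W_2).
\end{equation}
The converse follows from Claim~\ref{cl:outer} on inserting these bounds in \eqref{eq:O1}, \eqref{eq:O2} and \eqref{eq:two}.

For achievability take $W=(U_1,W_1,V_2,W_2)$, $U=X_2$ and $V=X_1$ in \eqref{eq:marton}. The bound on $R_0$ is at least $\mu$. Since $I(U;V|W)=0$, the other constraints become
\begin{align*}
R_0+R_1&\le I(U_1,W_1;Y_1)+I(X_2;Y_2),\\
R_0+R_2&\le I(X_1;Z_1)+I(V_2,W_2;Z_2),\\
R_0+R_1+R_2&\le I(W_1;Y_1)+\beta_1+I(X_2;Y_2),\\
R_0+R_1+R_2&\le I(X_1;Z_1)+I(W_2;Z_2)+\alpha_2.
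\end{align*}
These are implied, in order, by the last four inequalities of the theorem.
\end{proof}

This completes the proof of the results of~\cite{ggny14} listed in the Introduction. Because Claim~\ref{cl:outer} allows any number of components, the same substitutions also cover mixtures of the two classes. The analogous statement for sums of channels appears in~\cite{gln26}.

\begin{corollary}
Marton's inner bound is the capacity region of any finite product in which each component is semi-deterministic or has one receiver more capable than the other.
\end{corollary}

\begin{proof}
Order the components so that $Y_j$ is deterministic for $j\le a$, one receiver is more capable for $a<j\le b$, and $Z_j$ is deterministic for $j>b$. Take a triple in $\Oc$. In each component replace its auxiliaries by $(U',V',W')$ as in the table, where $\gamma=I(U';Y|W')+I(V';Z|W')-I(U';V'|W')$. The two inequalities in the table follow as in \eqref{eq:mc}.
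\[
\begin{array}{l|l|l|l}
\text{component}&(U',V',W')&I(W';Y)+\gamma&I(W';Z)+\gamma\\\hline
Y\text{ deterministic}&(Y,V,W)&I(W;Y)+\alpha&I(W;Z)+\alpha\\
Z\text{ more capable}&(\emptyset,X,(U,W))&I(W;Y)+\beta&I(X;Z)\ge I(W;Z)+\alpha\\
Y\text{ more capable}&(X,\emptyset,(V,W))&I(X;Y)\ge I(W;Y)+\beta&I(W;Z)+\alpha\\
Z\text{ deterministic}&(U,Z,W)&I(W;Y)+\beta&I(W;Z)+\beta
\end{array}
\]
Use the new auxiliaries in \eqref{eq:marton}, independently across components. None of $I(W;Y)$, $I(W;Z)$, $I(U,W;Y)$ and $I(V,W;Z)$ has decreased, so the first three constraints hold. The fourth asks that $R_0+R_1+R_2$ be at most the total of each of the last two columns over all components. This follows from \eqref{eq:O3} with $k=a$ and $k=b$ respectively.
\end{proof}

\section{Conclusion}

The outer bound for product channels, the two capacity regions, and the looseness of the UV bound all follow from the four relations \eqref{eq:a}--\eqref{eq:d}. The first three concern the true receivers. The fourth expresses the independence of the messages and holds at every intermediate receiver, and this freedom accounts for the improvement over the UV bound in the example.

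\appendix[The region $\Oc$ is closed]

We bound the auxiliary alphabets in the standard way. The tool is Carath\'eodory's theorem: a convex combination of vectors in $\mathbb{R}^d$ is a convex combination of at most $d+1$ of them.

A component enters \eqref{eq:O} only through $p(x)$ and the six entropies $H(Y|G)$, $H(Z|G)$ with $G=W$, $(U,W)$, $(V,W)$. These $|\Xc|+5$ numbers are averages over $w$, so they can be preserved by reweighting at most $|\Xc|+6$ values of $W$. For each remaining $w$, the $|\Xc|+1$ numbers that specify $p(x|w)$, $H(Y|U,W=w)$ and $H(Z|U,W=w)$ are averages over $u$. They can be preserved with at most $|\Xc|+2$ values of $U$, which we relabel so that every $w$ uses the same alphabet. Treat $V$ likewise, and join the results as $p(w,x)p(u|w,x)p(v|w,x)$.

The distributions defining $\Oc$ may therefore be restricted to a compact set, on which the right sides of \eqref{eq:O} are continuous. Hence $\Oc$ is closed.

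\end{document}
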